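\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Zint}{\mathbb{Z}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sym}{\mathrm{sym}}

\numberwithin{equation}{section}

\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}

\newenvironment{rmk}{\noindent{\bf Remark}\hskip 5pt}{\hfill{$\Box$}}

\begin{document}

\title[Inozemtsev models]
{A short proof of the quasi-exact solvability of Inozemtsev models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takemura proved that the commuting operators of the $BC_N$ Inozemtsev model preserve certain finite-dimensional spaces of symmetric polynomials. A short proof of this theorem is given, based on one coefficient of one commutator near a reflection hyperplane.

The proof treats all coupling constants at once, and it uses no explicit formula for the gauge-transformed Hamiltonian or for the higher operators.
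\end{abstract}

\maketitle

\section{Introduction}

The $BC_N$ Inozemtsev model goes back to \cite{Ino}. It describes $N$ particles with an elliptic potential depending on five coupling constants, and it extends the elliptic models of type $B$, $C$ and $D$ of Olshanetsky and Perelomov \cite{OP}.

The model is completely integrable, and closed formulae for $N$ operators $P_1,\dots ,P_N$ commuting with the Hamiltonian $H$ are due to Oshima \cite{O}. It is also quasi-exactly solvable. Namely, Finkel, Gomez-Ullate, Gonzalez-Lopez, Rodriguez and Zhdanov \cite{FGGRZ} found that, under an integrality condition on the coupling constants, a gauge transform $\widehat{H}$ of $H$ preserves a finite-dimensional space of symmetric polynomials.

Takemura \cite[Theorem 3.3]{Tak} showed that the gauge transforms $\widehat{P}_k$ of all the commuting operators preserve the same space. His proof first computes $\widehat{H}$ in the variables $z_j=\wp (x_j)$ and establishes the statement for $\widehat{H}$ by a calculation on symmetric monomials. It then describes the coefficients of $\widehat{P}_k$, and compares the pole orders and the degrees of $\widehat{H}\widehat{P}_kf$ and $\widehat{P}_k\widehat{H}f$. This comparison works for generic coupling constants, and the remaining values are reached by continuity.

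In this paper, we derive the whole theorem from one local statement. Let $t$ be the normal coordinate to a reflection hyperplane, and let $\rho$ be either characteristic exponent of $H$ along it. If an operator is invariant under $t\mapsto -t$ and commutes with $H$, then its conjugate by $t^{\rho}$ has holomorphic coefficients in the variable $u=t^2$. The reason is that a pole of order $n\geq 1$ in the coefficient of $(\partial /\partial u)^m$ reappears in the commutator with the factor $2n+m$, which is never zero.

No coupling constant enters this factor, so there are no exceptional values and no continuity argument. The explicit form of $\widehat{H}$ is not needed, and the statement for $\widehat{H}$ is a special case instead of a preliminary step. The degree bound is the same local statement at $x_1=0$. The proof applies to every operator which commutes with $H$ and has the symmetries and the singular locus of $H$.

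The idea of excluding poles by commutation with $H$ is taken from \cite{Tak}, where it is applied to functions. The argument closest to our local statement is that of Chalykh, Etingof and Oblomkov \cite[Proposition 3.1]{CEO}. By looking at the highest singular term, they show that an operator commuting with a Schr\"odinger operator is regular wherever the potential is regular. We adapt their argument to the hyperplanes on which the potential is singular. Related leading-term arguments appear in Taniguchi \cite{Tan} and Oshima \cite{O2}. Two other approaches to these models are Komori's construction of invariant spaces of theta functions for difference operators \cite{Kom}, and the construction of the commuting operators from sheaves of Cherednik algebras by Etingof, Felder, Ma and Veselov \cite{EFMV}. No result of these papers is used in our proof.

The plan is the following. Section \ref{sec:model} defines the model and its invariant space, and describes them near a reflection hyperplane. Section \ref{sec:comm} recalls the commuting operators, and section \ref{sec:main} proves the local statement and the theorem. The classical facts on the $\wp$-function that we need are listed in the appendix.

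\section{$BC_N$ Inozemtsev model and its invariant space} \label{sec:model}

Let $\wp$ be the Weierstrass function of the lattice $\Lambda =\Zint +\Zint \tau$. Put $\omega _0=0$, $\omega _1=\frac{1}{2}$, $\omega _2=-\frac{\tau +1}{2}$, $\omega _3=\frac{\tau }{2}$, and $e_i=\wp (\omega _i)$ for $i=1,2,3$. For complex numbers $l,l_0,l_1,l_2,l_3$, the Hamiltonian is
\begin{align}
H=&-\sum_{j=1}^N\frac{\partial ^2}{\partial x_j^2}+2l(l+1)\sum_{1\leq j<k\leq N} \bigl( \wp (x_j-x_k) +\wp (x_j +x_k) \bigr) \label{eq:H} \\
&+ \sum_{j=1}^N \sum _{i=0}^3 l_i(l_i+1) \wp(x_j +\omega_i). \nonumber
\end{align}

Throughout the paper we fix $a\in \{ -l,l+1\}$ and $b_i\in \{ -\frac{l_i}{2},\frac{l_i+1}{2}\}$ $(i=0,1,2,3)$, so that
\begin{equation}
a(a-1)=l(l+1), \qquad 2b_i(2b_i-1)=l_i(l_i+1). \label{eq:exp}
\end{equation}
With $z_j=\wp (x_j)$, we define
\begin{align*}
& \Phi =\prod_{1\leq j<k\leq N} (z_j-z_k)^a \prod_{j=1}^N \prod _{i=1}^3 (z_j-e_i)^{b_i}, \\
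& d=-\bigl( (N-1)a+b_0+b_1+b_2+b_3 \bigr) .
\end{align*}
We write $P^{\sym}$ for the space of symmetric polynomials in $z_1,\dots ,z_N$. When $d\in \Zint _{\geq 0}$, we write $V_d^{\sym}$ for its subspace of polynomials of degree at most $d$ in each variable.

Let $G$ be the group generated by the Weyl group $W(B_N)$ (permutations and sign changes of the $x_j$) and the translations by $\Lambda ^N$. The hyperplanes
\[
x_j\pm x_k=\lambda , \qquad x_j=\omega _i+\lambda \qquad (j<k,\ \ 0\leq i\leq 3,\ \ \lambda \in \Lambda )
\]
are called \emph{mirrors}. A point of a mirror is \emph{generic} if it lies on no other mirror. Let $\cD$ be the algebra of $G$-invariant differential operators whose coefficients are meromorphic on $\Cplx ^N$ and holomorphic off the mirrors. It contains $H$.

The group $G$ permutes the functions $z_j$. Hence the 1-form $\mathrm{d}\Phi /\Phi$ is $G$-invariant, and by (A2) its poles lie on the mirrors. Conjugation by $\Phi$ replaces $\partial _{x_j}$ with $\partial _{x_j}+\partial _{x_j}\log \Phi$, so
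\begin{equation}
\widehat{Q}:=\Phi ^{-1}\circ Q\circ \Phi \in \cD \qquad \mbox{for every } Q\in \cD . \label{eq:hat}
\end{equation}

Each mirror is carried by $G$ to one of the five mirrors in the following table. To each of them we attach orthonormal coordinates $(t,y)$ and two numbers $\rho$ and $\delta$. (For $N=1$, omit the first row and the variables $y$.)
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c|c}
\mbox{mirror} & t & y & \rho & \delta \\ \hline
x_1=x_2 & \frac{x_1-x_2}{\sqrt{2}} & \bigl( \frac{x_1+x_2}{\sqrt{2}},x_3,\dots ,x_N\bigr) & a & 0 \\
x_1=\omega _i \ (i=1,2,3) & x_1-\omega _i & (x_2,\dots ,x_N) & 2b_i & 0 \\
x_1=0 & x_1 & (x_2,\dots ,x_N) & 2b_0 & 2d
\end{array}
\]
In each case the reflection $(t,y)\mapsto (-t,y)$ belongs to $G$. Given a generic point of one of these mirrors, let $\cO$ be the ring of germs at that point of holomorphic functions which are even in $t$. Equivalently, these are the holomorphic functions of $(t^2,y)$.

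\begin{prop} \label{prop:form}
Near a generic point of a mirror in the table, the following hold.\\
(i) $H=-\partial _t^2+\rho (\rho -1)t^{-2}-\Delta _y+v$, where $\Delta _y$ is the Laplacian in $y$ and $v\in \cO$.\\
(ii) $\Phi =t^{\rho +\delta }\varphi$, where $\varphi$ is an invertible element of $\cO$.
\end{prop}
\begin{proof}
The only term of (\ref{eq:H}) which can be singular at the point is $2l(l+1)\wp (\sqrt{2}\,t)$ in the first row, and $l_i(l_i+1)\wp (t)$ on the mirror $x_1=\omega _i$ $(0\leq i\leq 3)$. By (A1) and (\ref{eq:exp}), its polar part is $\rho (\rho -1)t^{-2}$. The remainder $v$ of the potential is even because $H$ is $G$-invariant. This gives (i).

For (ii), we use (A1) and (A2). On $x_1=x_2$, the function $z_1-z_2$ has a simple zero. On $x_1=\omega _i$ $(i=1,2,3)$, the function $z_1-e_i$ has a double zero. On $x_1=0$, all the functions $z_1-z_k$ and $z_1-e_i$ have double poles, and their total contribution to the exponent of $t$ is
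\[
-2\bigl( (N-1)a+b_1+b_2+b_3\bigr) =2b_0+2d.
\]
In each case the other factors of $\Phi$ are finite and nonzero at the point. So $\Phi =t^{\rho +\delta }\varphi$ with $\varphi$ holomorphic and nonvanishing. Since $\mathrm{d}\Phi /\Phi$ and $\mathrm{d}t/t$ are invariant under the reflection, the ratio $\varphi (-t,y)/\varphi (t,y)$ is constant. Its value at $t=0$ is $1$, so $\varphi$ is even.
\end{proof}

\section{Commuting operators and invariant subspaces}

\subsection{Commuting operators} \label{sec:comm} $ $

The operators which appear in Takemura's theorem are provided by the following result.

\begin{prop}[{\cite[Theorem 7.2, Remark 7.4]{O}}] \label{prop:Oshima}
There are algebraically independent, mutually commuting, $W(B_N)$-invariant differential operators $P_1,\dots ,P_N$ such that $H=AP_1+B$ for some constants $A$ and $B$. Their coefficients are polynomials in the functions $\wp (x_j\pm x_k)$, $\wp (x_j+\omega _i)$ and their derivatives.
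\end{prop}

Oshima's formula for these operators is reproduced in \cite[Proposition 3.1]{Tak}. We use only that $P_k\in \cD$ and $[H,P_k]=0$.

\subsection{Commuting operators and invariant subspaces} \label{sec:main} $ $

We begin with the local statement.

\begin{prop} \label{prop:local}
Let $Q\in \cD$ commute with $H$. At a generic point of a mirror in the table, the operator $t^{-\rho }\circ Q\circ t^{\rho }$ maps $\cO$ into $\cO$.
\end{prop}
\begin{proof}
Put $u=t^2$ and $\partial =\partial /\partial u=(2t)^{-1}\partial _t$. Let $\cE$ be the ring of differential operators in the variables $y$ alone, with coefficients in $\cO$. By Proposition \ref{prop:form} (i), we have $t^{-\rho }\circ H\circ t^{\rho }=-\partial _t^2-2\rho t^{-1}\partial _t-\Delta _y+v=-4L$, where
\[
L=u\partial ^2+\bigl( \rho +\tfrac{1}{2}\bigr) \partial +K, \qquad K=\tfrac{1}{4}(\Delta _y-v)\in \cE .
\]
The operator $M=t^{-\rho }\circ Q\circ t^{\rho }$ commutes with $L$. It is invariant under $t\mapsto -t$, and its coefficients have poles only along $t=0$. Since $\partial$ and the derivatives in $y$ are also invariant under $t\mapsto -t$, it is a finite sum
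\[
M=\sum _{k\geq 0}q_k\partial ^k, \qquad q_k\in \cE [u^{-1}].
\]
It is enough to prove that $q_m\in \cE$ for all $m\geq 0$. We use descending induction, so assume that $q_k\in \cE$ for all $k>m$.

For $q\in \cE [u^{-1}]$, let $q'=[\partial ,q]$ be its derivative in $u$. Since $u$ commutes with $q$,
\begin{equation}
[u\partial ^2,\,q\partial ^k]=(2uq'-kq)\,\partial ^{k+1}+uq''\partial ^k . \label{eq:key}
\end{equation}
The commutators $[\partial ,q\partial ^k]$ and $[K,q\partial ^k]$ have order at most $k$ in $\partial$. Now take the coefficient of $\partial ^{m+1}$ in the identity $\sum _k[L,q_k\partial ^k]=0$. The terms with $k<m$ contribute nothing, and the terms with $k>m$ contribute an element of $\cE$. Therefore
\[
2uq_m'-mq_m\in \cE .
\]
The map $q\mapsto 2uq'-mq$ multiplies the coefficient of $u^{-n}$ in the Laurent expansion of $q$ by $-(2n+m)$, which is nonzero for $n\geq 1$. Hence $q_m$ contains no negative power of $u$, that is, $q_m\in \cE$.
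\end{proof}

The case $Q=P_k$ of the next theorem is \cite[Theorem 3.3]{Tak}, and the case $Q=H$ is \cite[Proposition 2.1]{Tak}.

\begin{thm} \label{thm:main}
Let $Q$ be any element of $\cD$ which commutes with $H$, for instance one of $H,P_1,\dots ,P_N$.\\
(i) We have $\widehat{Q}\cdot P^{\sym}\subset P^{\sym}$.\\
(ii) If $d\in \Zint _{\geq 0}$, then $\widehat{Q}\cdot V_d^{\sym}\subset V_d^{\sym}$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:form} (ii) and Proposition \ref{prop:local}, at a generic point of each mirror in the table,
\begin{equation}
\widehat{Q}=(t^{\delta }\varphi )^{-1}\circ (t^{-\rho }\circ Q\circ t^{\rho })\circ (t^{\delta }\varphi ) \quad \mbox{preserves } t^{-\delta }\cO . \label{eq:pres}
\end{equation}

(i) Let $f\in P^{\sym}$ and $g=\widehat{Q}f$. By (\ref{eq:hat}), the function $g$ is $G$-invariant, meromorphic on $\Cplx ^N$, and holomorphic off the mirrors. By (A3), it is a symmetric rational function of $z_1,\dots ,z_N$.

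At a generic point of $x_1=x_2$ or of $x_1=\omega _i$ $(i=1,2,3)$, we have $\delta =0$ and $f\in \cO$, so $g\in \cO$ by (\ref{eq:pres}). The polar set of $g$ is $G$-invariant and has pure codimension one if it is not empty. It is therefore contained in the mirrors $x_j\in \Lambda$. By (A2), the map $x\mapsto z$ from $(\Cplx \setminus \Lambda )^N$ to $\Cplx ^N$ is open and onto. So $g$ is a rational function of $z$ which is locally bounded on $\Cplx ^N$, and hence a polynomial.

(ii) Take a generic point of $x_1=0$, where $\delta =2d$. By (A1), a polynomial of degree $n$ in $z_1$ has a pole of order exactly $2n$ along $t=0$. Hence an element of $P^{\sym}$ belongs to $V_d^{\sym}$ if and only if its germ belongs to $t^{-2d}\cO$. The claim follows from (i) and (\ref{eq:pres}).
\end{proof}

\begin{rmk}
If $L$ is applied to a function with a pole, the leading term is governed by $\bigl( u\partial ^2+(\rho +\frac{1}{2})\partial \bigr) u^{-n}=n(n+\frac{1}{2}-\rho )u^{-n-1}$, which vanishes for $\rho =n+\frac{1}{2}$. This is why the comparison in \cite{Tak} has exceptional coupling constants. In the commutator of $L$ with an operator, the term containing $\rho$ is of lower order, and only (\ref{eq:key}) matters.
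\end{rmk}

\section{Concluding remarks}

We have obtained both parts of Takemura's theorem, for all coupling constants, from the identity (\ref{eq:key}). The root system $BC_N$ and the elliptic functions enter only through Proposition \ref{prop:form} and through the passage from local to global in Theorem \ref{thm:main}.

The proof of Proposition \ref{prop:local} works for any operator $H$ of the local form in Proposition \ref{prop:form} (i), and for any commuting operator $Q$ which is invariant under $t\mapsto -t$ and has poles only along $t=0$. This invariance cannot be dropped: for $\rho =0$ and $v=0$, the operator $\partial _t$ commutes with $H$ but does not preserve $\cO$.

\appendix
\section{} \label{sect:append}

We list the standard properties of the $\wp$-function used above (see \cite[Chapter XX]{WW} for the facts in one variable).

\begin{itemize}
\item[(A1)] The function $\wp$ is even, $\Lambda$-periodic and holomorphic on $\Cplx \setminus \Lambda$, and $\wp (x)-x^{-2}$ is holomorphic at $x=0$.
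\item[(A2)] The map $\wp :\Cplx \setminus \Lambda \to \Cplx$ is open and onto. One has $\wp (x)=\wp (x')$ if and only if $x-x'\in \Lambda$ or $x+x'\in \Lambda$. The zeros of $\wp '$ are the points of $\omega _i+\Lambda$ $(i=1,2,3)$, and they are simple.
\item[(A3)] A meromorphic function on $\Cplx ^N$ which is even and $\Lambda$-periodic in each variable is a rational function of $\wp (x_1),\dots ,\wp (x_N)$. Indeed, $\wp$ identifies $(\Cplx /\Lambda )/\{ \pm 1\}$ with $\mathbb{P}^1$, and every meromorphic function on $(\mathbb{P}^1)^N$ is rational.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{CEO}
Chalykh O., Etingof P., and Oblomkov A., Generalized Lam\'e operators. {\it Commun. Math. Phys.} {\bf 239} (2003), 115--153; arXiv:math/0212029.
\bibitem{EFMV}
Etingof P., Felder G., Ma X., and Veselov A., On elliptic Calogero-Moser systems for complex crystallographic reflection groups. {\it J. Algebra} {\bf 329} (2011), 107--129; arXiv:1003.4689.
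\bibitem{FGGRZ}
Finkel F., Gomez-Ullate D., Gonzalez-Lopez A., Rodriguez M. A., and Zhdanov R., New spin Calogero-Sutherland models related to $B_N$-type Dunkl operators. {\it Nuclear Phys. B} {\bf 613} (2001), 472--496.
\bibitem{Ino}
Inozemtsev V. I., Lax representation with spectral parameter on a torus for integrable particle systems. {\it Lett. Math. Phys.} {\bf 17} (1989), 11--17.
\bibitem{Kom}
Komori Y., Ruijsenaars' commuting difference operators and invariant subspace spanned by theta functions. {\it J. Math. Phys.} {\bf 42} (2001), 4503--4522.
\bibitem{OP}
Olshanetsky M. A. and Perelomov A. M., Quantum integrable systems related to Lie algebras. {\it Phys. Rep.} {\bf 94} (1983), 313--404.
\bibitem{O}
Oshima T., Completely integrable systems with a symmetry in coordinates. {\it Asian J. Math.} {\bf 2} (1998), 935--955.
\bibitem{O2}
Oshima T., Commuting differential operators with regular singularities. arXiv:math/0611899.
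\bibitem{Tak}
Takemura K., Quasi-exact solvability of Inozemtsev models. arXiv:math/0205274, 2002.
\bibitem{Tan}
Taniguchi K., On the symmetry of commuting differential operators with singularities along hyperplanes. arXiv:math-ph/0309011.
\bibitem{WW}
Whittaker E. T. and Watson G. N., {\it A Course of Modern Analysis}, 4th edition. Cambridge University Press, 1927.
\end{thebibliography}
\end{document}
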